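# An elementary proof of the Borichev–Hadwin–Yousefi theorem on norm-stable invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev, Hadwin and Yousefi proved that if a Hilbert space operator has connected spectrum, connected essential spectrum, and only the indices 0 and 1, then its proper norm-stable invariant subspaces are finite-dimensional. They also located the spectra of the corresponding restrictions. Their proof uses the similarity orbit theorem and the invariant subspace theory of quasianalytic shifts. We give a direct proof that uses only textbook Fredholm theory and complex analysis. It applies to arbitrary finite indices.

## 1. Introduction

Throughout, $H$ is a separable, infinite-dimensional complex Hilbert space. Operators are bounded, subspaces are closed, and $P_M$ is the orthogonal projection onto $M$. The index is $\operatorname{ind}A=\dim\ker A-\dim\ker A^*$, and $\sigma_e$ denotes the essential spectrum.

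An invariant subspace $M$ of $T$ is *norm-stable* if, for each $\theta>0$, every operator sufficiently close to $T$ in norm has an invariant subspace $N$ with $\|P_N-P_M\|<\theta$. Clearly $M$ is norm-stable for $T$ if and only if $M^\perp$ is norm-stable for $T^*$.

### Previous results

Stable invariant subspaces of matrices were characterized by Bart, Gohberg and Kaashoek [BGK] and by Campbell and Daughtry [CD]. Apostol, Foiaş and Salinas [AFS] treated normal operators and biquasitriangular operators with connected spectrum. Conway and Hadwin [CH] treated unilateral shifts of finite multiplicity. Our subject is the main theorem of Borichev, Hadwin and Yousefi (Theorem 6 in the arXiv version of [BHY]).

**Theorem A [BHY].** *Suppose that $\sigma(T)$ and $\sigma_e(T)$ are connected, and let $M$ be a norm-stable invariant subspace of $T$.*

1. *If $\operatorname{ind}(T-\lambda)\in\{0,-1\}$ whenever $T-\lambda$ is semi-Fredholm, and $M\ne0$, then $\dim M^\perp<\infty$ and*
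$$\sigma(T^*|M^\perp)\subset\operatorname{clos}\{\bar\lambda:\operatorname{ind}(T-\lambda)=-1\}.$$
2. *If $\operatorname{ind}(T-\lambda)\in\{0,1\}$ whenever $T-\lambda$ is semi-Fredholm, and $M\ne H$, then $\dim M<\infty$ and*
$$\sigma(T|M)\subset\operatorname{clos}\{\lambda:\operatorname{ind}(T-\lambda)=1\}.$$

The proof in [BHY] is the only earlier one I know. It has two deep ingredients. The first is that the nonzero invariant subspaces of suitable quasianalytic weighted shifts have finite codimension. This rests on a theorem of Domar, quasianalyticity theorems, and estimates in weighted Banach algebras. The second is the similarity orbit theorem [AHV, AFHV], which is used to approximate $T$ by operators similar to conformal images of such shifts.

### What is new

We prove Theorem A without either ingredient. We also use no other theorem from operator approximation theory: all the perturbations are constructed directly.

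Say that $T$ has *finite indices* if $T-\lambda$ is Fredholm whenever it is semi-Fredholm. Put
$$\Sigma_+=\operatorname{clos}\{\lambda:\operatorname{ind}(T-\lambda)>0\},\qquad \Sigma_-=\operatorname{clos}\{\lambda:\operatorname{ind}(T-\lambda)<0\}.$$
The proof gives the following stronger statement at no extra cost.

**Theorem B.** *Suppose that $T$ has finite indices and that $\sigma(T)$ and $\sigma_e(T)$ are connected. If $M$ is a norm-stable invariant subspace of $T$, then either*

- *$\dim M<\infty$ and $\sigma(T|M)\subset\Sigma_+$, or*
- *$\dim M^\perp<\infty$ and $\sigma(T^*|M^\perp)\subset\{\bar\lambda:\lambda\in\Sigma_-\}$.*

Theorem A follows at once. In case 1 we have $\Sigma_+=\varnothing$, so the first alternative forces $M=0$. In case 2 we have $\Sigma_-=\varnothing$, so the second alternative forces $M=H$.

The proof is built on one explicit small perturbation, which makes $\lambda-T$ surjective for all $\lambda$ near $\sigma_e(T)$ (Section 2). Together with Cauchy's theorem, it produces a finite Jordan block that rules out subspaces of infinite dimension and codimension (Section 3). The same perturbation gives the spectral inclusions (Section 4).

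### Standard facts

Besides the spectral theorem, the Riesz functional calculus and basic Fredholm theory, we use the following.

- *The analytic Fredholm theorem* [GGK, §XI.8]. Suppose a holomorphic family of Fredholm operators on a connected open set is invertible at one point. Then it is invertible off a relatively closed discrete set, and its inverse is meromorphic. In particular, if a component of $\mathbb C\setminus\sigma_e(T)$ meets the resolvent set, the spectrum in that component consists of isolated points whose Riesz idempotents have finite rank.
- *Function theory on an open set $W\subset\mathbb C$* [R, Chapters 13 and 15]. The zeros of a holomorphic function can be prescribed (Weierstrass). If $\varphi_1,\varphi_2$ are holomorphic and have no common zero, then $g_1\varphi_1+g_2\varphi_2=1$ for some holomorphic $g_1,g_2$. If the complement of $W$ in the Riemann sphere is connected, every holomorphic function on $W$ is a locally uniform limit of polynomials (Runge).

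For $r>0$ write
$$\Omega_r=\{\lambda:\operatorname{dist}(\lambda,\sigma_e(T))<r\}.$$
Finite-rank perturbations of $T$ change neither $\Omega_r$ nor the property of having finite indices.

## 2. The basic perturbation

**Lemma 1.** *Let $T$ have finite indices and let $r>0$. There are operators $T_n$ and a constant $L$ such that*

- *$\|T_n-T\|\le5r$ and $T_n\to T$ strongly;*
- *$\lambda-T_n$ has a right inverse of norm at most $L$, for all $n$ and all $\lambda\in\Omega_r$.*

*Proof.* Choose $\lambda_1,\dots,\lambda_m\in\sigma_e(T)$ so that every point of $\Omega_r$ is within $2r$ of one of them. Put $\delta=r/m$. The spectral subspace $V_j$ of $|T-\lambda_j|$ for $[0,\delta]$ is infinite-dimensional. Otherwise $T-\lambda_j$ would be bounded below on a subspace of finite codimension, hence semi-Fredholm, hence Fredholm. We can therefore choose inductively an orthonormal sequence $(u_i)$ with $u_i\in V_j$ when $i\equiv j\pmod m$.

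Fix $n$. Let $E_j$ be the closed span of $\{u_i:i\ge n,\ i\equiv j \pmod m\}$, and let $P_j=P_{E_j}$. Choose unitary maps $U_j:E_j\to H$ and put
$$B_j=3rP_j+\delta(I-P_j).$$
Define $T_n=T$ on $(E_1\oplus\dots\oplus E_m)^\perp$, and
$$T_nx=\lambda_jx+B_jU_jx\qquad(x\in E_j).$$
Then
$$T_n-T=3r\sum_jP_jU_jP_j+\sum_j\bigl[(\lambda_j-T)P_j+\delta(I-P_j)U_jP_j\bigr].$$
The first sum is block diagonal, so $\|T_n-T\|\le3r+2m\delta=5r$. Also $T_n-T$ vanishes on $\{u_i:i\ge n\}^\perp$, so $T_n\to T$ strongly.

Given $\lambda\in\Omega_r$, choose $j$ with $|\lambda-\lambda_j|\le2r$. If $\iota_j:E_j\to H$ is the inclusion, then
$$(T_n-\lambda)|E_j=B_j\Bigl(U_j-\frac{\lambda-\lambda_j}{3r}\,\iota_j\Bigr).$$
By the Neumann series, this is an invertible map from $E_j$ onto $H$, and its inverse has norm at most $3/\delta$. Take $L=3/\delta$. ∎

## 3. Subspaces of infinite dimension and codimension

**Lemma 2.** *Let $T$ have finite indices and connected essential spectrum. Let $r>0$ and $\mu\in\Omega_r$, and let $V$ be an infinite-dimensional subspace. Then there are*

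- *a finite-rank operator $K$ with $\|K\|\le5r$,*
- *a finite-dimensional invariant subspace $F$ of $T+K$ on which $T+K-\mu$ is nilpotent, and*
- *a unit vector $x\in V$ with $\operatorname{dist}(x,F)<1/2$.*

*Proof.* Take $T_n$ and $L$ from Lemma 1. For $\lambda\in\Omega_r$ put
$$N_n(\lambda)=\operatorname{clos}\bigcup_{k\ge1}\ker(\lambda-T_n)^k.$$

*Step 1: $N_n(\lambda)$ does not depend on $\lambda$.* Let $a,a+t\in\Omega_r$ with $|t|<1/L$. Let $R$ be a right inverse of $A=a-T_n$ with $\|R\|\le L$. The subspace $N_n(a)$ contains $\ker A$. It is invariant under $R$, and hence under $(I+tR)^{-1}$. For every $v\in H$,
$$(I+tR)v-R(A+t)v\in\ker A.$$
So $(A+t)v\in N_n(a)$ implies $v\in N_n(a)$. By induction, $\ker(A+t)^k\subset N_n(a)$ for all $k$. Thus $N_n(a+t)\subset N_n(a)$, and equality holds by symmetry. The claim follows because $\Omega_r$ is connected.

*Step 2: a holomorphic function.* Let $Q_n$ be the orthogonal projection onto $N_n(\mu)^\perp$. By Step 1, $Q_n$ annihilates $\ker(\lambda-T_n)$ for every $\lambda\in\Omega_r$. Hence the operator
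$$\Phi_n(\lambda)=Q_nR_\lambda$$
is the same for all right inverses $R_\lambda$ of $\lambda-T_n$, and
$$\|\Phi_n(\lambda)\|\le L,\qquad \Phi_n(\lambda)(\lambda-T_n)=Q_n. \tag{1}$$
In the notation of Step 1 we may take $R_{a+t}=R(I+tR)^{-1}$. So $\Phi_n$ is holomorphic on $\Omega_r$.

*Step 3: Cauchy's theorem.* Choose a cycle $\Gamma$ in $\Omega_r\setminus\sigma_e(T)$ with winding number 1 about each point of $\sigma_e(T)$ and 0 about each point outside $\Omega_r$. For $\lambda\in\Gamma$, let $G(\lambda)$ be an inverse of $\lambda-T$ modulo compact operators that is norm-continuous in $\lambda$. For example, take
$$G(\lambda)=(\lambda-T)^*\,h\bigl((\lambda-T)(\lambda-T)^*\bigr),\qquad h(s)=1/\max(s,c),$$
with $c>0$ sufficiently small. The operators
$$C(\lambda)=(\lambda-T)G(\lambda)-I,\qquad J=\frac1{2\pi i}\int_\Gamma G(\lambda)\,d\lambda-I$$
are compact. For $J$, this follows from the Riesz functional calculus in the Calkin algebra. By (1),
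$$Q_nG(\lambda)=\Phi_n(\lambda)\bigl[I+C(\lambda)+(T-T_n)G(\lambda)\bigr].$$
Integrate over $\Gamma$. Since $\int_\Gamma\Phi_n(\lambda)\,d\lambda=0$, we get for every $x\in H$
$$\|Q_nx\|\le\|Jx\|+\frac L{2\pi}\int_\Gamma\|C(\lambda)x\|\,|d\lambda|+\frac L{2\pi}\int_\Gamma\|(T-T_n)G(\lambda)x\|\,|d\lambda|.$$

The first two terms do not depend on $n$. By compactness and dominated convergence, they tend to 0 as $x$ runs through an orthonormal sequence in $V$. Fix a unit vector $x\in V$ for which their sum is less than $1/4$. The last term tends to 0 as $n\to\infty$, by strong convergence and dominated convergence. So $\|Q_nx\|<1/2$ for some $n$.

Thus $\|x-v\|<1/2$ for some $k$ and some $v\in\ker(\mu-T_n)^k$. Take $F=\operatorname{span}\{v,T_nv,\dots,T_n^{k-1}v\}$ and $K=(T_n-T)P_F$. ∎

**Proposition 3.** *Let $T$ have finite indices and connected essential spectrum. Let $M$ be a subspace of infinite dimension and infinite codimension. For every $r>0$ there is a finite-rank perturbation $S$ of $T$, with $\|S-T\|\le11r$, such that $\|P_N-P_M\|>1/2$ for every invariant subspace $N$ of $S$.*

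*Proof.* Let $\rho=\max\{|\lambda|:\lambda\in\sigma_e(T)\}$, and choose $\mu\in\Omega_r$ with $|\mu|>\rho$. Lemma 2 with $V=M^\perp$ gives $K$, $F$ and a unit vector $x\in M^\perp$.

The operator $(T+K)^*|F^\perp$ has finite indices and essential spectrum $\sigma_e(T^*)$. Apply Lemma 2 to it, with the point $\bar\mu$ and $V=M\cap F^\perp$. We obtain an operator $K_*$ on $F^\perp$, a subspace $F_*\subset F^\perp$ and a unit vector $y\in M$. Extend $K_*$ by zero on $F$, and put
$$S_0=T+K+(K_*)^*.$$
Then $\|S_0-T\|\le10r$. The operator $S_0-\mu$ leaves $F$ invariant and is nilpotent on it, and the same holds for $(S_0-\mu)^*$ and $F_*$. Moreover,
$$\operatorname{dist}(x,F)<\tfrac12,\qquad\operatorname{dist}(y,F_*)<\tfrac12. \tag{2}$$

Since $|\mu|>\rho$, the eigenvalue $\mu$ is isolated in $\sigma(S_0)$, and its Riesz idempotent $E$ has finite rank. We have $F\subset\operatorname{ran}E$. We also have $\ker E\perp F_*$, because $\ker E\subset\operatorname{ran}(S_0-\mu)^k$ for every $k$.

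Choose a basis $b_1,\dots,b_d$ of $\operatorname{ran}E$ that begins with a basis of $F$ and in which $S_0-\mu$ is strictly upper triangular. Change the entries immediately above the diagonal slightly, so that all of them are nonzero, and leave $S_0$ unchanged on $\ker E$. This gives a finite-rank perturbation $S$ of $T$ with $\|S-T\|\le11r$, whose Riesz idempotent at $\mu$ is still $E$. Now $S|\operatorname{ran}E$ is similar to a single Jordan block. Its invariant subspaces form the chain $\operatorname{span}\{b_1,\dots,b_i\}$, $0\le i\le d$, and $F$ belongs to this chain.

Let $N$ be invariant under $S$. The resolvent $(\lambda-S)^{-1}$ leaves $N$ invariant for large $|\lambda|$. By analytic continuation it does so on all of $\{|\lambda|>\rho\}\setminus\sigma(S)$, which is connected because the removed set is discrete. Integrating around $\mu$ gives $EN\subset N$. Since $EN$ is an invariant subspace of $S|\operatorname{ran}E$, there are two cases.

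- If $F\subset EN$, then $F\subset N$. By (2), $\operatorname{dist}(x,N)<1/2$, whereas $\operatorname{dist}(x,M)=1$.
- If $EN\subset F$, then $N\subset F+\ker E\subset F_*^\perp$. By (2), $\operatorname{dist}(y,N^\perp)<1/2$, whereas $\operatorname{dist}(y,M^\perp)=1$.

In both cases $\|P_N-P_M\|>1/2$. ∎

## 4. The spectral inclusion

After the perturbation in Lemma 1, the equation $(\lambda-T)f=w$ has uniformly bounded solutions for $\lambda$ near $\sigma_e(T)$. A rank-one perturbation achieves the same away from $\sigma_e(T)$, where the index is nonnegative.

**Lemma 4.** *Let $\sigma(T)$ and $\sigma_e(T)$ be connected, and let $w\in H$. Let $\Lambda\subset\mathbb C\setminus\sigma_e(T)$ be a compact set on which $\operatorname{ind}(T-\lambda)\ge0$. Then there are operators $K$, of rank at most one and of arbitrarily small norm, for which the equation*
$$(\lambda-T-K)f(\lambda)=w$$
*has a bounded solution $f:\Lambda\to H$.*

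*Proof.* Since $\sigma(T)$ is connected and contains the nonempty set $\sigma_e(T)$, it has no isolated points outside $\sigma_e(T)$. So each component of $\mathbb C\setminus\sigma_e(T)$ lies either in the resolvent set or in $\sigma(T)$. Let $W$ be the union of the finitely many components that meet $\Lambda$ and lie in $\sigma(T)$. The sets $\Lambda\cap W$ and $\Lambda\setminus W$ are compact, and the latter lies in the resolvent set. If $W$ is empty, take $K=0$.

Otherwise, we first find a holomorphic, nowhere vanishing $k:W\to H$ with $Tk(\lambda)=\lambda k(\lambda)$. Let $U$ be a component of $W$. On $U$ the operator $T-\lambda$ is noninvertible and has nonnegative index, so its kernel is nonzero. Choose $a\in U$ for which $Z=\ker(T-a)$ has least dimension. Let $P$ be the orthogonal projection onto $\operatorname{ran}(T-a)$. The Fredholm family
$$A(\lambda)=P(T-\lambda)|Z^\perp:\ Z^\perp\to PH$$
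is invertible at $a$, so it has a meromorphic inverse on $U$. Where $A(\lambda)$ is invertible,
$$\ker P(T-\lambda)=\{z-A(\lambda)^{-1}P(T-\lambda)z:\ z\in Z\}.$$
This space has dimension $\dim Z$ and contains $\ker(T-\lambda)$. By minimality the two are equal. Fixing $z\ne0$ therefore gives a meromorphic field of eigenvectors with no zeros. Multiplying it by a scalar holomorphic function whose zeros exactly cancel its poles gives $k$ on $U$.

Next we find $e\in H$ with
$$|\langle k(\lambda),e\rangle|\ge\tfrac12\qquad(\lambda\in\Lambda\cap W). \tag{3}$$
The space $H$ is not a countable union of closed hyperplanes. So we can choose $e_1$ such that $\varphi_1=\langle k(\cdot),e_1\rangle$ is not identically zero on any component of $W$. We can then choose $e_2$ such that $\varphi_2=\langle k(\cdot),e_2\rangle$ is nonzero at each of the countably many zeros of $\varphi_1$. Write $g_1\varphi_1+g_2\varphi_2=1$ with $g_1,g_2$ holomorphic on $W$.

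The complement of $W$ in the Riemann sphere is the union of the connected set $\sigma_e(T)$ and some of its complementary components, so it is connected. By Runge's theorem there are polynomials $p_1,p_2$ with $|p_1\varphi_1+p_2\varphi_2-1|\le1/2$ on $\Lambda\cap W$. The vector $e=p_1(T)^*e_1+p_2(T)^*e_2$ satisfies $\langle k(\cdot),e\rangle=p_1\varphi_1+p_2\varphi_2$, which gives (3).

Finally, put $K=\eta\langle\,\cdot\,,e\rangle w$ with $\eta>0$ small enough that $\lambda-T-K$ is invertible for all $\lambda\in\Lambda\setminus W$. Take
$$f(\lambda)=(\lambda-T-K)^{-1}w\ \text{ on }\Lambda\setminus W,\qquad f(\lambda)=-\frac{k(\lambda)}{\eta\langle k(\lambda),e\rangle}\ \text{ on }\Lambda\cap W.$$
This is a bounded solution. ∎

**Proposition 5.** *Let $T$ be as in Theorem B. Let $M$ be a norm-stable invariant subspace such that $Y=M^\perp$ is finite-dimensional, and put $D=P_YT|Y$. Then $\sigma(D)\subset\Sigma_-$.*

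*Proof.* Suppose that $Dw=aw$ with $w\ne0$ and $a\notin\Sigma_-$. Choose a closed disc $\Delta$ centred at $a$ that misses $\Sigma_-$ and whose boundary misses $\sigma(D)$. There is a compact neighbourhood $\mathcal D$ of $D$, in the space of operators on $Y$, such that every $D'\in\mathcal D$ has no eigenvalue on $\partial\Delta$ and satisfies
$$\int_{\partial\Delta}(\lambda-D')^{-1}w\,d\lambda\ne0. \tag{4}$$
Indeed, the integral is continuous in $D'$ and equals $2\pi i w$ at $D'=D$.

If a subspace $N$ is close to $M$, then $N$ is complementary to $Y$. The projection onto $Y$ along $N$ is
$$X=(P_YP_{N^\perp}|Y)^{-1}P_YP_{N^\perp},$$
and it tends to $P_Y$ in norm as $P_N\to P_M$. If $N$ is invariant under $S$, then $XS=D'X$ with $D'=XS|Y$. Moreover $D'\to D$ as $S\to T$ and $P_N\to P_M$. So norm stability gives an $r>0$ with the following property: whenever $\|S-T\|\le6r$, there are $X:H\to Y$ and $D'\in\mathcal D$ with
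$$XS=D'X,\qquad Xw=w,\qquad\|X\|\le2. \tag{5}$$

Apply Lemma 4 with $\Lambda=\Delta\setminus\Omega_r$ to obtain $K$ and $f$, with $\|K\|\le r$. Then apply Lemma 1 to $T+K$ to obtain operators $T_n$. They satisfy $\|T_n-T\|\le6r$ and converge strongly to $T+K$.

For $\lambda\in\Lambda$ put $f_n(\lambda)=f(\lambda)$. For $\lambda\in\Delta\cap\Omega_r$ use the right inverses from Lemma 1 to solve $(\lambda-T_n)f_n(\lambda)=w$. Then there is a constant $L'$ such that, for every $\lambda\in\Delta$,
$$\sup_n\|f_n(\lambda)\|\le L'\qquad\text{and}\qquad(\lambda-T_n)f_n(\lambda)\to w.$$

Let $X_n$ and $D_n$ be given by (5) for $S=T_n$. After passing to a subsequence, $D_n\to D'\in\mathcal D$. For each $\lambda\in\Delta$,
$$(\lambda-D_n)X_nf_n(\lambda)=X_n(\lambda-T_n)f_n(\lambda)\to w.$$
If $\lambda\in\Delta\setminus\sigma(D')$, it follows that $X_nf_n(\lambda)\to(\lambda-D')^{-1}w$, and therefore
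$$\|(\lambda-D')^{-1}w\|\le2L'.$$
So the rational function $\lambda\mapsto(\lambda-D')^{-1}w$ has no poles in $\Delta$. This contradicts (4). ∎

## 5. Proof of Theorem B

By Proposition 3, either $M$ or $M^\perp$ is finite-dimensional.

If $\dim M^\perp<\infty$, then $T^*|M^\perp$ is the adjoint of the operator $D$ in Proposition 5. That proposition gives the second alternative.

If $\dim M<\infty$, apply Proposition 5 to $T^*$ and its norm-stable subspace $M^\perp$. Now $D=(T|M)^*$. Since $\operatorname{ind}(T^*-\bar\lambda)=-\operatorname{ind}(T-\lambda)$, we obtain $\sigma(T|M)\subset\Sigma_+$.

This proves Theorem B, and with it Theorem A. ∎

## Sources of the ideas

Altering an operator on approximate eigenspaces is a standard device in the work of Apostol, Foiaş and Voiculescu [AFV] and its successors. Lemmas 1 and 2 are weak, directly proved substitutes for their quasitriangularity theorem and for Herrero's approximation by Cowen–Douglas operators [H].

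The constancy of the closed generalized kernel in Lemma 2 and the existence of holomorphic eigenvector fields in Lemma 4 are classical; see [CoD, M]. Their proofs are included for completeness. The perturbation in Lemma 4 is in the spirit of Apostol [A]. Merging Jordan blocks to destroy stability comes from the matrix theory [BGK, CD].
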